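# An integral form of Kontsevich's formality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a formality quasi-isomorphism for ℝ^d whose graph weights are rational numbers with explicitly bounded denominators. It follows that a universal star product of order k exists in characteristic p exactly when k ≤ p−2. The star product also converges p-adically. For p ≥ 5 this classifies the flat, p-adically complete, noncommutative lifts of 𝔽_p[x₁,…,x_d] by Poisson brackets.

## 1. Introduction

A *graph of type (n,m)* has aerial vertices 1,…,n and m ordered ground vertices. Its directed edges start at aerial vertices, and it has no loops or repeated edges. Once its edges are ordered, a graph Γ defines an m-differential operator ℬ_Γ(α₁,…,α_n) by contraction of indices. This operator has integer coefficients in the components of the polyvector fields α_i and their derivatives.

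A *weight system* assigns a number w_Γ to each graph with 2n+m−2 edges. It must be alternating in the edges and invariant under renumbering of the aerial vertices. It defines

$$\mathcal U_n=\sum_{m\ge0}\ \sum_{\Gamma\text{ of type }(n,m)} w_\Gamma\,\mathcal B_\Gamma , \tag{1}$$

where each graph is counted once. The main theorem of Arnal, Manchon and Masmoudi [AMM, Théorème VI.1] is Kontsevich's formality theorem [Kon] with all signs specified. It says that certain real integrals w_Γ make (1) an L∞ quasi-isomorphism T_poly(ℝ^d) → D_poly(ℝ^d). We use the signs and orientations of [AMM].

### Previous results

- Formality holds over ℚ (Tamarkin [Ta1]), and rational weights can be constructed recursively (Dolgushev [Do]). These constructions give no bound on denominators.
- The logarithmic weights also define a formality morphism [ARTW]. Banks, Panzer and Pym [BPP] proved that they are integer combinations of multiple zeta values, normalized by powers of 2πi, of weight at most

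  $$r(n,m)=n+\max(m,1)-2 .$$

  They have a similar result for Kontsevich's weights. These results concern complex numbers and do not provide a specialization to ℚ, ℚ_p or 𝔽_p.
- Alekseev, Podkopaeva and Ševera [APS] bounded the denominators of a rational Drinfeld associator. As noted in [BPP, §1.3], the usual correspondence with associators determines only a homotopy class of formality morphisms, and gives no arithmetic information about the weights.

### New results

Following [APS], put D(0)=1 and, for r ≥ 1,

$$D(r)=\prod_{p\le r+1}p^{\,b_p(r)},\qquad b_p(r)=\Big\lfloor \frac{pr}{(p-1)^2}-\frac1{p-1}\Big\rfloor .$$

Thus D(1)=2 and D(2)=24.

**Theorem A.** There is a rational weight system for which (1) is an L∞ quasi-isomorphism in every dimension d, with 𝒰₁ the Hochschild–Kostant–Rosenberg (HKR) map, and such that

$$D\big(r(n,m)\big)\,w_\Gamma\in\mathbb Z\quad\text{for every graph }\Gamma\text{ of type }(n,m).$$

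A *universal star product of order k ≥ 1* over a field 𝕜 is an expression

$$f\star g=fg+\sum_{n=1}^k\hbar^n\sum_{\Gamma\text{ of type }(n,2)}a_\Gamma\,\mathcal B_\Gamma(\pi,\dots,\pi)(f,g),\qquad a_\Gamma\in\Bbbk,$$

with the following property. For every polynomial Poisson structure π on every 𝕜^d, it is associative modulo ħ^{k+1}, and f⋆g − g⋆f ≡ ħ{f,g} modulo ħ².

**Theorem B.** Over a field of characteristic p, a universal star product of order k exists if and only if k ≤ p−2.

**Theorem C.** Let p ≥ 5, and let R be the p-adic completion of ℤ_p[x₁,…,x_d], with product μ. The series m_π = μ + Σ_{n≥1} 𝒰_n(π,…,π)/n! converges for every bivector π ≡ 0 mod p. It induces a bijection between:

- Poisson structures π ≡ 0 mod p on R, modulo algebra automorphisms congruent to the identity mod p;
- associative ℤ_p-bilinear products on R congruent to μ mod p, modulo linear automorphisms congruent to the identity mod p.

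The second set is the set of isomorphism classes of flat, p-adically complete lifts of 𝔽_p[x₁,…,x_d].

To my knowledge, all three theorems are new. By Theorem B, each prime first enters our star product at the latest possible order. The exponents in Theorem A are asymptotically optimal up to the factor p/(p−1), because the HKR weights ±1/m! force the exponent v_p((r+1)!) ∼ r/(p−1). I do not claim exact optimality of the exponents. As in [AMM], the setting is affine space.

**Method.** We double configurations in the upper half-plane, as in [AMM, §I.2] and [BPP]. We then replace integration by Tamarkin's chain map [Ta2] attached to an associator. The resulting weights are gauge invariant (§3). This lets us compute them in a non-symmetric gauge that requires no division (§4).

## 2. Preliminaries

### 2.1. Configuration spaces

We use operads with two colours, *closed* and *open*, and without identity operations. There are two kinds of corolla c.

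- A *closed corolla* has a closed output and a set A of closed inputs, with |A| ≥ 2. Put X_c = FM(A), the Fulton–MacPherson compactification of the configurations of A in ℂ modulo translations and positive dilations. Put E_c = ℂ^A/ℂ.
- An *open corolla* has an open output, closed inputs A and open inputs B, with 2|A|+|B| ≥ 2. Let X_c be Kontsevich's compactified space of configurations of A in the upper half-plane and B on ℝ. Put E_c = (ℂ^A×ℝ^B)/ℝ.

The *size* of c is |c| = dim E_c ≥ 1. It is additive under composition. We write dim c = dim X_c = |c|−1.

The spaces X_c form an operad of compact manifolds with corners [Kon, §5]. The components X_{c,<} are indexed by the linear orders < on the open inputs. The group S_A acts on each component freely and preserves its orientation.

The codimension-one faces are the images of compositions c = c′∘c″. On a *closed face*, at least two closed inputs collide away from the real line. On an *open face*, some closed inputs and an interval of open inputs collapse to a real point. If that interval is empty, its position is part of the data. We have

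$$\partial[X_{c,<}]=\sum_F\varepsilon_F\,[X_{c',<'}]\times[X_{c'',<''}], \tag{2}$$

with signs ε_F determined by [AMM, Lemmes I.2.1 and I.2.2].

Let Ā be a second copy of A. Define

$$Y_c=\mathrm{FM}(A)\times \mathrm{FM}(\bar A)\quad(c\text{ closed}),\qquad Y_c=\mathrm{FM}(A\sqcup\bar A\sqcup B)\quad(c\text{ open}).$$

This is an operad: composition at a closed input i inserts the two factors at i and ī. Adding the complex conjugates of the points of A defines a morphism of operads X → Y. It extends to the compactifications because these are defined by the angles and ratios of the doubled configuration.

### 2.2. The formality equations

Set w_Γ=0 if Γ has the wrong number of edges or a repeated edge. Let Γ have type (n,m) and 2n+m−3 edges. For each face F of the corresponding configuration space, define a number c_{Γ,F} as follows.

- If F is open and no edge leaves the collapsing set, then c_{Γ,F} = ±w_{Γ′}w_{Γ″}. Here Γ″ is the collapsing subgraph and Γ′ is the quotient graph.
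- If F is closed and collapses two vertices joined by exactly one edge e, then c_{Γ,F} = ±w_{Γ/e}.
- Otherwise c_{Γ,F}=0.

The sign is ε_F times the sign of the permutation that moves the collapsing edges to the end.

We use the algebraic part of the proof in [AMM, §VI] and [Kon, §6.4], which identifies the coefficient of ℬ_Γ in the L∞ equation.

**Criterion.** Suppose that the edgeless graph of type (0,2) has weight 1, and that Σ_F c_{Γ,F}=0 for all Γ. Then (1) is an L∞ morphism.

### 2.3. Three operads of chain complexes

Let U_N be the ring generated by t_{ab}=t_{ba}, for distinct a,b in an N-element set, with relations

$$[t_{ab},t_{cd}]=0,\qquad [t_{ab},t_{ac}+t_{bc}]=0\qquad(a,b,c,d\text{ distinct}).$$

It is graded by word length. We need the following standard facts.

1. The Arnold algebra 𝒜_N = H^*(FM(N);ℤ) is generated by the winding classes ω_{ab}. It is free abelian and vanishes in degrees ≥ N. It has an odd derivation ι with ιω_{ab}=1. The space FM(N) is aspherical, with fundamental group the pure braid group P_N [Ar].
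2. The ring U_N is free abelian and Koszul over ℤ, with quadratic dual 𝒜_N. Indeed, the standard monomial basis of 𝒜_N is a PBW basis over every field. Priddy's criterion [Pr] therefore gives Koszulness over every field, with the same Hilbert series.
3. The graded ring of ℤ[P_N] for the powers of the augmentation ideal is U_N. Indeed, the natural surjection U_N → gr ℤ[P_N] is a rational isomorphism [Koh], and U_N is torsion-free.

Let U(c) be the ring U_N corresponding to Y_c, or the tensor product of two such rings if c is closed. Let V(c) be its part of length one. The rings U(c) form an operad.

All simplicial chain complexes below are unnormalized. Operadic compositions use the Eilenberg–Zilber shuffle map. Define:

- C(c), the integral chains on the nerve of the fundamental groupoid Π(c) of Y_c;
- Bar(c), the bar complex with trivial coefficients, so that Bar_k(c)=U(c)^{⊗k};
- H(c) ⊂ Bar(c), where H_k(c) is the group of cycles in V(c)^{⊗k}.

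Then H is a suboperad with zero differential. Let Bar^ℓ be the part of total length ℓ. By fact 2,

$$H_\ell(c)\hookrightarrow \mathrm{Bar}^\ell(c)\ \text{ is a chain homotopy equivalence over }\mathbb Z. \tag{3}$$

Evaluating tensors of the ω_{ab} on tensors of the t_{ab} identifies H(c) with the dual of H^*(Y_c;ℤ). This pairing is compatible with composition. It satisfies the Fubini rule ⟨x′x″, y′×y″⟩ = ⟨x′,y′⟩⟨x″,y″⟩.

### 2.4. Associators

Let Φ be a Drinfeld associator over a field K of characteristic zero, normalized so that the braiding is e^{t/2}. It defines an operad morphism Z from parenthesized braids to the completions of U_N⊗K; see [BN], [Ta2] and [Fr, Chapter 10]. Every value of Z is a product of factors Φ(u,v)^{±1} and e^{±u/2}, where u and v are integral elements of length one. The positive full twist of two points maps to e^{t₁₂}.

Parenthesized braids form a full subgroupoid of the fundamental groupoid of FM, and Z extends to the whole groupoid. To see this, recall that FM is freely generated, as an operad of sets, by its open strata, on which the symmetric groups act freely. For one generator in each orbit, choose a path to a parenthesized configuration, constant if the generator is already parenthesized. Extend these choices by symmetry and composition. Conjugation by the resulting paths is an operadic retraction onto parenthesized braids.

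We obtain a morphism of dg operads

$$Z:C\to\widehat{\mathrm{Bar}}:=\prod_\ell K\otimes\mathrm{Bar}^\ell,\qquad (g_1,\dots,g_k)\mapsto Z(g_1)\otimes\dots\otimes Z(g_k).$$

This map is injective on integral homology. Indeed, it pulls the cocycle "coefficient of t_{ab}" back to ω_{ab} and respects cup products, and the homology of Y_c is torsion-free.

## 3. Construction of the weights

### 3.1. A Maurer–Cartan element

Let o(c) ≅ ℤ be the orientation group of E_c, placed in homological degree −|c|. For c=c′∘c″ there is an exact sequence 0 → E_{c′} → E_c → E_{c″} → 0. Orienting E_c by E_{c″} followed by E_{c′} makes o a graded operad. For a dg operad P, put P̃(c)=o(c)⊗P(c).

Let 𝔤(P) consist of the families ξ_{c,<} ∈ P̃(c) that are invariant under isomorphisms of ordered corollas. Set

$$(\xi\circ\eta)_{c,<}=\sum_F\xi_{c',<'}\circ\eta_{c'',<''},$$

summing over the faces in (2). This is a pre-Lie product. Its commutator makes 𝔤(P) the usual convolution dg Lie algebra of the open-closed homotopy operad [KS, Do]. It is complete for the grading by size.

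A Maurer–Cartan (MC) element β has degree −1 and satisfies ∂β+β∘β=0. In characteristic zero the gauge action is

$$e^\xi\cdot\beta=e^{\operatorname{ad}\xi}\beta-\frac{e^{\operatorname{ad}\xi}-1}{\operatorname{ad}\xi}\,\partial\xi .$$

We use the Goldman–Millson theorem in the following form [DR]. Consider a morphism of dg Lie algebras in characteristic zero, both complete for a grading by positive integers. If it preserves the grading and is a quasi-isomorphism in each grade, then it induces a bijection on gauge classes of MC elements.

**Lemma 1.** There are integral singular fundamental chains [X_{c,<}] that are invariant under isomorphisms and satisfy (2).

*Proof.* Induct on size. The right side of (2) is an S_A-invariant cycle, because the codimension-two terms cancel in pairs. It represents the fundamental class of the boundary, as one checks at an interior point of each face.

Since S_A acts freely, invariant chains are identified with chains on the quotient, which is a compact oriented manifold. There the cycle bounds a relative fundamental chain. Lift that chain. ∎

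Orient E_c by the radial direction followed by X_{c,<}, and call this orientation o_{c,<}. With respect to the composite orientation o_{c′,<′}∘o_{c″,<″}, the face in (2) has sign (−1)^{|c′| dim c″}. Hence (2) is the MC equation for the family −o_{c,<}⊗[X_{c,<}].

Push this family to Y, and then to the nerve of the fundamental groupoid. We obtain an **integral** MC element γ ∈ 𝔤(C).

Write H_K=K⊗H. By (3) and Goldman–Millson, Zγ is gauge equivalent to an MC element W ∈ 𝔤(H_K). Write W_{c,<} = −o_{c,<}⊗y_{c,<}, where y_{c,<} has degree dim c. The MC equation for W reads

$$\sum_F\varepsilon_F\;y_{c',<'}\circ y_{c'',<''}=0. \tag{4}$$

For an edge i→j, put θ_{ij}=ω_{ij}−ω_{īj}. This imitates Kontsevich's angle arg((z_j−z_i)/(z_j−z̄_i)). Let θ_Γ be the ordered product of these classes over the edges of Γ. Let c₀ be the ordered open corolla with n closed and m open inputs. Define

$$w_\Gamma=\langle\theta_\Gamma,\,y_{c_0}\rangle\in K. \tag{5}$$

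This is a weight system.

### 3.2. A vanishing lemma

**Lemma 2.** Let N=2n+m, let Γ have type (n,m), and let c₀=c′∘c″ be any decomposition. The pullback of θ_Γ to Y_{c′}×Y_{c″} vanishes in each of the following cases:

- (a) Γ has N−2 edges;
- (b) Γ has N−3 edges, and c″ is closed with at least three inputs.

*Proof.* First, any product x of N−1 edge classes vanishes in 𝒜_N. Indeed, ιx=0 and ω_{ab}x=0, so x=ι(ω_{ab}x)=0.

Suppose that c″ is open. Let Y_{c′} and Y_{c″} have N′ and N″ points, so that N′+N″=N+1. An edge leaving the collapsing set pulls back to zero, since i and ī collapse to the same point. Every other edge pulls back to an edge class on one of the two factors. A nonzero product therefore has at most (N′−2)+(N″−2)=N−3 factors.

Suppose that c″ is closed, with k inputs collapsing to a vertex v. An edge inside the collapsing set pulls back to ω″_{ij}−u, where u=ω′_{v̄v} and ω″_{ij} ∈ 𝒜_k. A product of k such classes equals x−u·ιx, where x is a product of k generators of 𝒜_k. Since x=0, this product vanishes.

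All other edges pull back to edge classes on Y_{c′}, which has N−2k+2 points. A nonzero product therefore has at most (k−1)+(N−2k)=N−k−1 factors. Both claims follow. ∎

**Proposition 3.** The weights (5) define an L∞ quasi-isomorphism whose first component is the HKR map.

*Proof.* At a corolla with no decompositions, a gauge transformation does not change the homology class of an MC element. Hence the edgeless graphs of types (0,2) and (1,0) have weight 1. Likewise ⟨ω₁₂,y_c⟩=1 for the closed corolla c with two inputs.

Let Γ have N−3 edges. Pair (4) with θ_Γ and use the pullbacks computed in Lemma 2.

- An open face contributes c_{Γ,F}, by the Fubini rule.
- A closed face with at least three points contributes zero, by Lemma 2(b).
- On a closed face with two points, only the part of degree one on Y_{c″} contributes. That part vanishes unless there is exactly one internal edge e. In that case the contribution is ±w_{Γ/e}=c_{Γ,F}.

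The criterion of §2.2 shows that 𝒰 is an L∞ morphism.

There is only one graph of type (1,m) with m edges. So on m-vector fields 𝒰₁ is λ_m times Kontsevich's first component, the HKR map. The scalar λ_m is independent of d, and λ₀=1.

Both first components preserve brackets in cohomology. Apply this to an m-vector field and a function whose bracket is nonzero, in dimension d ≥ m. We get λ_{m−1}=λ_mλ₀. Thus every λ_m equals 1, and 𝒰₁ is a quasi-isomorphism by the HKR theorem. ∎

## 4. Denominators

Call a chain of additive subgroups M₀ ⊂ M₁ ⊂ … ⊂ K *admissible* if:

- M_aM_b ⊂ M_{a+b};
- M_ℓ contains 1/(2^ℓ ℓ!), 1/(ℓ+1)! and the coefficients of Φ in length ℓ.

Put M_ℓ=0 for ℓ<0.

**Theorem 4.** For every associator and every admissible chain, the weights (5) of type (n,m) lie in M_{r(n,m)}.

### 4.1. A filtration on chains

In the linearized groupoid ℤΠ(c), let J be the ideal spanned by differences of paths with the same endpoints. Let F^sC_k(c) be spanned by the composable tensors u₁⊗…⊗u_k with u_i ∈ J^{a_i} and Σa_i ≥ s. These are subcomplexes. The shuffle formula gives F^s∘F^{s′} ⊂ F^{s+s′}.

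**Lemma 5.**

- (a) The complex C(c)/F^s has no homology in degrees ≥ s.
- (b) Z(F^sC(c)) ⊂ ∏_ℓ M_{ℓ−s}⊗Bar^ℓ(c).

*Proof.* (a) Multiplication by a loop acts trivially on J^a/J^{a+1}. By fact 3, the graded group of morphisms between any two objects is therefore canonically U(c), compatibly with composition.

It follows that F^ℓ/F^{ℓ+1} is the chain complex of the simplicial group k ↦ ℤ[Y_c^{k+1}]⊗Bar_k^ℓ(c). The first factor records the objects, and comes from a contractible simplicial set. By (3), F^ℓ/F^{ℓ+1} has homology only in degree ℓ. This gives (a).

(b) Let L^a=∏_ℓ M_{ℓ−a}⊗U(c)_ℓ. Then L^aL^b ⊂ L^{a+b} and L^{a+1} ⊂ L^a. By §2.4, Z sends every path into L⁰.

The fundamental group is generated by conjugates, by paths, of full twists of two points in an innermost parenthesis. Such a generator, or its inverse, maps to g e^{±t_{ab}} g^{-1} with g^{±1} ∈ L⁰. This lies in 1+L¹, because 1/ℓ! ∈ M_{ℓ−1}.

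Thus every loop maps into 1+L¹. Hence Z(J^a) ⊂ L^a, which gives (b). ∎

### 4.2. Forgetting the symmetry

Fix c₀, with aerial labels 1,…,n and m ordered ground labels. A *block* is a nonempty set of labels together with a colour, subject to two rules:

- a closed block contains only aerial labels;
- the ground labels in an open block form an interval, possibly empty.

A block is *grounded* if it contains a ground label.

A *labelled corolla* is a corolla whose output is a block and whose inputs are blocks partitioning it. There are finitely many of them. The corolla c₀, with singleton inputs, is one. The grounded inputs of a labelled corolla have a natural order.

Put 𝔩(P)=⊕_c P̃(c), summing over labelled corollas. Define ξ∘η to be the operadic composite if the output of η is an input of ξ, and zero otherwise. This is a pre-Lie product, and 𝔩(P) is graded by size. No symmetry condition is imposed.

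Define

$$\operatorname{Res}:\mathfrak g(P)\to\mathfrak l(P),\qquad(\operatorname{Res}\xi)_c=\sum_<\xi_{c,<},$$

where < runs over the orders of the open inputs that extend the order of the grounded inputs.

Such an order together with a face of X_{c,<} is the same thing as a labelled decomposition c=c′∘c″ together with such orders on c′ and c″. The correspondence substitutes one order into the other. Hence Res is a morphism of dg Lie algebras, natural in P. Also (Res ξ)_{c₀}=ξ_{c₀}.

**Elementary gauge transformations.** A labelled corolla occurs at most once in any iterated composite. Indeed, on moving towards the root, either the output set grows or its colour changes from closed to open. Vertices on different branches have disjoint output sets.

So if ν has degree zero and is supported on a single labelled corolla c, every bracket containing two elements supported on c vanishes. Therefore

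$$e^\nu\cdot\beta=\beta-\partial\nu+[\nu,\beta]. \tag{6}$$

This formula makes sense over ℤ. It changes β_c by −∂ν, and otherwise changes only components of larger size.

**Charge.** Define

$$s(c)=\#\{\text{non-grounded inputs of }c\}-\begin{cases}0&\text{if the output is grounded,}\\1&\text{otherwise.}\end{cases}$$

This number is nonnegative and additive under composition. We have s(c₀)=n if m ≥ 1, and s(c₀)=n−1 if m=0. Hence

$$\dim c_0-s(c_0)=r(n,m). \tag{7}$$

For a closed corolla with k inputs, dim c−s(c)=k−2. For an open corolla with a closed inputs and g grounded inputs, dim c−s(c)=a+max(g,1)−2.

Thus dim c ≥ s(c), unless c is open with a=0 and g ≤ 1. Call these corollas *exceptional*. Both factors in any decomposition of an exceptional corolla are exceptional. The non-exceptional components therefore form a dg ideal in 𝔩(P).

**Lemma 6.** The exceptional components of Res W vanish.

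*Proof.* Let c be exceptional, with k ≥ 2 inputs. All k! orders occur in (Res W)_c, so this element is S_k-invariant. The group S_k acts on o(c) by the sign character. It therefore suffices to show that H_*(FM(k);K) contains no sign representation.

These homology groups form the Gerstenhaber operad [Co], so their sign parts make up the free Gerstenhaber algebra on one odd generator x. That algebra is spanned by x, since x·x=0 and [x,x]=0. ∎

### 4.3. Proof of Theorem 4

Start with the integral MC element β=Res γ ∈ 𝔩(C). Each of the first three steps is an induction on size using the transformations (6).

**Step 1: make the exceptional components of β zero.** Suppose that they vanish in sizes below j, and let c be exceptional of size j. The MC equation shows that β_c is a cycle.

The element Zβ is gauge equivalent to Res W. Pass to the quotient by the non-exceptional ideal. By Lemma 6, there is a ξ such that, in this quotient,

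$$Z\beta=e^\xi\cdot0=-\big(1+\tfrac12\operatorname{ad}\xi+\cdots\big)\partial\xi .$$

Since ad ξ raises size, ∂ξ vanishes in sizes below j, and Zβ_c=−∂ξ_c. The map Z is injective on integral homology, so β_c is an integral boundary. Remove it by (6).

**Step 2: arrange that β_c ∈ o(c)⊗F^{s(c)} for every c.** This already holds for exceptional c. Let c be non-exceptional, and suppose that it holds in smaller sizes. By additivity of s,

$$\partial\beta_c=-(\beta\circ\beta)_c\in o(c)\otimes F^{s(c)}.$$

Since dim c ≥ s(c), Lemma 5(a) gives an integral ν with β_c−∂ν ∈ o(c)⊗F^{s(c)}. Apply (6). The exceptional components stay zero, because ν lies in the non-exceptional ideal.

**Step 3: move into H without new denominators.** By Lemma 5(b), the element β′=Zβ lies in

$$\mathfrak m=\bigoplus_c\ o(c)\otimes\prod_\ell M_{\ell-s(c)}\otimes\mathrm{Bar}^\ell(c).$$

This is a dg Lie subring, because ℓ and s are additive. It is therefore preserved by (6) whenever ν ∈ 𝔪.

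Suppose that the components of β′ of size below |c| lie in o⊗H_K. Then ∂β′_c=−(β′∘β′)_c lies in o⊗H_K and is a boundary. By (3) it is zero.

Now tensor the homotopy equivalences (3) with the groups M_{ℓ−s(c)}. This shows that the cycle β′_c is homologous, within 𝔪, to an element of

$$o(c)\otimes M_{\dim c-s(c)}\otimes H_{\dim c}(c).$$

Apply (6). At the end of the induction we have an MC element W′ ∈ 𝔩(H_K). By (7),

$$W'_{c_0}\in o(c_0)\otimes M_{r(n,m)}\otimes H(c_0).$$

**Step 4: compare the weights.** The elements W′ and Res W are gauge equivalent in the labelled Lie algebra of the completed bar operad. By Goldman–Millson they are gauge equivalent in 𝔩(H_K).

The differential of 𝔩(H_K) is zero. So W′_{c₀}−W_{c₀} is a sum of operadic composites. By Lemma 2(a), θ_Γ pairs to zero with every such composite.

We may therefore compute (5) using W′. Since θ_Γ is an integral class, w_Γ ∈ M_{r(n,m)}. ∎

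### 4.4. Proof of Theorem A

The main theorem of [APS] provides a rational associator, with our normalization, whose coefficients in length ℓ lie in D(ℓ)^{-1}ℤ. We check that M_ℓ=D(ℓ)^{-1}ℤ is admissible.

The formula for b_p shows that it is nondecreasing, and that b_p(a)+b_p(b) ≤ b_p(a+b).

For ℓ<p−1 we have v_p((ℓ+1)!)=0. For ℓ ≥ p−1,

$$v_p\big((\ell+1)!\big)\le\frac{\ell}{p-1}\le\frac{p\ell}{(p-1)^2}-\frac1{p-1}.$$

Finally, v₂(2^ℓ ℓ!) ≤ 2ℓ−1=b₂(ℓ) for ℓ ≥ 1.

Proposition 3 and Theorem 4 now give Theorem A. ∎

## 5. Characteristic p: proof of Theorem B

From now on 𝒰 is the morphism of Theorem A. For a bivector π, put

$$m_\pi=\mu+\sum_{n\ge1}\frac{\mathcal U_n(\pi,\dots,\pi)}{n!},\qquad T_\pi(\alpha)=\sum_{n\ge1}\frac{\mathcal U_n(\alpha,\pi,\dots,\pi)}{(n-1)!}.$$

The L∞ equations give the following identities, with universal signs:

$$[m_\pi,m_\pi]=\pm T_\pi([\pi,\pi]), \tag{8}$$

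$$T_\pi([\xi,\pi])=\pm[T_\pi(\xi),m_\pi]\qquad(\pi\text{ Poisson},\ \xi\text{ a vector field}). \tag{9}$$

**Existence.** The part of (8) of degree n in π is an identity of universal differential polynomials. It involves only weights of types (j,2) with j ≤ n, and of type (n−1,3). By Theorem A its coefficients lie in ℤ[1/(n+1)!].

For n ≤ p−2 it can therefore be reduced modulo p. The identity holds for arbitrary bivectors, so it is not necessary to lift the Poisson structure to characteristic zero. Thus m_{ħπ} gives a universal star product of every order k ≤ p−2.

**Non-existence.** Suppose that ⋆ is a universal star product of order p−1 over a field 𝕜 of characteristic p. Let 𝔫 be the free nilpotent Lie algebra of class p on x₁,…,x_p. Give S(𝔫) its linear Poisson structure.

Graph operators commute with permutations of the x_i and preserve the multidegree in the x_i. An operator of order ħⁿ lowers the polynomial degree in S(𝔫) by n.

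Consider products whose total multidegree is nonzero and at most (1,…,1). In these, all terms of order at least ħ^p vanish: they would have polynomial degree at most zero and nonzero multidegree. So we may put ħ=1 in such products, and they are associative.

Let Q ⊂ S(𝔫) be the part of multidegree (1,…,1). Consider the S_p-equivariant map

$$\Bbbk[S_p]\to Q,\qquad\sigma\mapsto x_{\sigma(1)}\star\dots\star x_{\sigma(p)}. \tag{10}$$

For multilinear Lie monomials a and b in disjoint sets of letters, a⋆b−b⋆a=[a,b]. Indeed, any further term would be a constant of nonzero multidegree. Also, a₁⋆…⋆a_j equals a₁⋯a_j plus terms of lower polynomial degree. By induction on polynomial degree, (10) is surjective.

The multilinear part of a free Lie algebra on j letters has dimension (j−1)!. Summing over set partitions gives dim Q=p!. Hence (10) is an isomorphism.

The grading by polynomial degree makes the trivial module 𝕜·x₁⋯x_p a direct summand of Q. So the trivial 𝕜[S_p]-module is projective. This is impossible, because p divides the order of S_p. ∎

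## 6. p-adic quantization: proof of Theorem C

For every prime p we have

$$v_p\big(n!\,D(n)\big)\le n\,\frac{2p-1}{(p-1)^2}.$$

So, for a Poisson structure π with p-adically integral coefficients, m_{ħπ} converges to an associative product whenever v_p(ħ)>(2p−1)/(p−1)².

Now let p ≥ 5. Let 𝔗^j be the module of j-vector fields on R, and let 𝔇^j be the module of all ℤ_p-multilinear Hochschild j-cochains. These modules are complete and torsion-free. The quotient 𝔇/p is the Hochschild complex of 𝔽_p[x₁,…,x_d].

By the Koszul resolution, the cohomology of that complex is the exterior algebra on the derivations. Since 3! is invertible, 𝒰₁ induces isomorphisms

$$\mathfrak T^j/p\ \cong\ H^j(\mathfrak D/p)\qquad(j\le3). \tag{11}$$

**Estimates.** For n ≥ 2 and m ≤ 3, the weights lie in D(n+1)^{-1}ℤ. Moreover,

$$(n-1)-v_p(n!)-b_p(n+1)\ \ge\ (n-1)-\frac{n-1}4-\frac{5n+1}{16}=\frac{7n-13}{16}>0.$$

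So on these components p^{n−1}𝒰_n/n! is divisible by p and tends to zero. Consequently, for π ∈ p𝔗², the series in (8) and (9) converge. For k ≥ 1 we have

$$m_\pi\equiv\mu,\quad T_\pi\equiv\mathcal U_1\pmod p,\qquad m_{\pi+p^k\alpha}\equiv m_\pi+p^k\,\mathcal U_1\alpha\pmod{p^{k+1}}. \tag{12}$$

By (8), m_π is associative when π is Poisson.

A linear automorphism g acts on products by g·m=g∘m∘(g^{-1}⊗g^{-1}). If m ≡ μ mod p, then

$$(1+p^k\eta)\cdot m\equiv m+p^k[\eta,\mu]\pmod{p^{k+1}}. \tag{13}$$

**Lemma 7.** Let π ∈ p𝔗² be Poisson, let ξ ∈ 𝔗¹ and k ≥ 1, and put π′=exp(p^k ad ξ)π. Then m_{π′}=g·m_π for some g ≡ 1±p^kξ mod p^{k+1}, with a universal sign.

*Proof.* Work with divided-power series Σa_jτ^j/j! whose coefficients a_j are integral. They are closed under products, differentiation and integration. They can be evaluated at τ=p^k.

Put π(τ)=exp(τ ad ξ)π. By (9),

$$\frac{d}{d\tau}m_{\pi(\tau)}=[\eta(\tau),m_{\pi(\tau)}],\qquad\eta(\tau)=\pm T_{\pi(\tau)}(\xi).$$

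The estimates above show that η is an integral divided-power series. The equation dg/dτ=ηg with g(0)=1 then has a unique solution of the same kind. Both g(τ)·m_π and m_{π(τ)} solve the displayed equation with the same initial value, so they are equal.

Evaluate at τ=p^k. For j ≥ 2 the number p^{kj}/j! is divisible by p^{k+1}. Also η(0) ≡ ±ξ mod p, by (12). ∎

Every algebra automorphism of R congruent to the identity mod p has the form exp(pξ) with ξ ∈ 𝔗¹, as one sees by taking its logarithm. By Lemma 7, the map in Theorem C is well defined.

**Surjectivity.** Let m be an associative product. Suppose that m=m_π+p^k e for some π ∈ p𝔗², not necessarily Poisson. For k=1 we can take π=0.

From [m,m]=0 and (8) we get

$$\pm T_\pi([\pi,\pi])+2p^k[\mu,e]\equiv0\pmod{p^{k+1}}.$$

The map T_π is injective modulo p. Hence [π,π]=p^kβ for some β, and ±𝒰₁β+2[μ,e] ≡ 0 mod p.

By (11) in degree three, β ≡ 0 mod p, so e is a cocycle modulo p. By (11) in degree two, e ≡ 𝒰₁α+[η,μ] mod p for some α and η.

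Replace π by π+p^kα, and m by (1−p^kη)·m. By (12) and (13), the products m and m_π now agree modulo p^{k+1}.

These corrections converge. The limiting bivector is Poisson, since [π,π] ≡ 0 mod p^k at stage k.

**Injectivity.** Suppose that π and π′ are Poisson, and that m_{π′}=g·m_π with g=1+p^kη.

By (12) and (13), π′=π+p^kα with 𝒰₁α ≡ [η,μ] mod p. By (11), α ≡ 0 mod p. Hence η is a derivation modulo p, and it lifts to a vector field ξ.

Apply Lemma 7 to ±ξ, with the sign chosen to give an isomorphism h ≡ 1+p^kξ mod p^{k+1}. Replace π by exp(±p^k ad ξ)π, and g by gh^{-1}. The new g is congruent to 1 modulo p^{k+1}.

Iterate this step. The product of the automorphisms exp(±p^kξ) converges to an algebra automorphism, congruent to the identity mod p, that carries π to π′. ∎
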